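\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Gh}{\widehat G}
\newcommand{\Sh}{\widehat S}
\newcommand{\Lh}{\widehat L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Second cohomology of $SL_1(D)$]{A short computation of the second cohomology of $SL_1(D)$ for a $p$-adic division algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
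Let $D$ be a noncommutative central division algebra of finite degree over a finite extension $F$ of $\Q_p$, where $p\geq 5$. We give a short proof that $H^2(SL_1(D),\R/\Z)$ is cyclic of order at most $p^{w+1}$, where $p^w$ is the $p$-part of the ramification index of $F$. This contains all of Ershov's upper bounds and needs no $\exp$-$\log$ correspondence. Together with the lower bound of Prasad and Raghunathan, the same argument shows that the order is the number of $p$-power roots of unity in $F$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$, and let $G$ be the group of $F$-points of an absolutely simple, simply connected algebraic group. The topological central extensions of $G$ are governed by the continuous cohomology group $H^2(G,\R/\Z)$, taken with trivial action. In the isotropic case this group is isomorphic to the group of roots of unity of $F$. That result is due to Moore \cite{Mo}, Matsumoto, Deodhar, Deligne, Prasad, Raghunathan and Rapinchuk; see \cite{PRp} for its final form.

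In the anisotropic case $G=SL_1(D)$, the group of elements of reduced norm $1$ in a central division algebra $D\neq F$. This group is profinite, and $H^2(G,\R/\Z)\cong H^2(G,\Q_p/\Z_p)$ by \cite[2.0, 2.1]{PR}. Let $e$ be the ramification index of $F$, let $p^w$ be the $p$-part of $e$, and let $p^r$ be the number of $p$-power roots of unity in $F$. For odd $p$, Prasad and Raghunathan showed that $H^2(G,\R/\Z)$ is cyclic, of order $p^N$ say, and that
\begin{equation}\label{lower}
N\geq r
\end{equation}
\cite[Theorem 8.1]{PR}. The best upper bounds known to us are those of Ershov \cite[Theorem 1.1]{Er}. He proved that $N\leq w+6$ for $p\geq5$, and that $N\leq w+1$ for $p\geq 4w+15$. When $p\geq19$ and $\deg D$ is not a power of $p$, he also obtained $N\leq w+1$ for fields $F$ that are Galois over $\Q_p$ and have $r\geq2$, and $N=w+1$ for cyclotomic $F$.

We prove the following by a single argument.

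\begin{Theorem}\label{main}
Let $p\geq5$, let $F$ be a finite extension of $\Q_p$, and let $D\neq F$ be a finite-dimensional central division algebra over $F$. Then $H^2(SL_1(D),\R/\Z)$ is cyclic of order $p^N$, where
\begin{itemize}
\item[(a)] $N\leq w+1$;
\item[(b)] more precisely, $N\leq r$, and therefore $N=r$ by \eqref{lower}.
\end{itemize}
\end{Theorem}

Part (a) contains Ershov's three upper bounds. If $F=\Q_p(\sqrt[n]{1})$ and $p^k>1$ is the $p$-part of $n$, then $w+1=k\leq r$, so (a) and \eqref{lower} give $N=w+1$. Thus (a) yields the whole of \cite[Theorem 1.1]{Er}.\footnote{The cyclotomic statement is to be read with $p\mid n$, as in its proof in \cite{Er}. If $p\nmid n$, then $N=0$.}

Here is an outline of the proof. Let $d=\deg D$, and let $A$ be the kernel of a central extension of $G$. The lower central series filters $A$, and the Jacobi identity shows that the graded pieces lie in degrees $dm$, the piece of degree $dm$ being killed by $m$. For $G$ this says little, since the pieces are killed by $p$ anyway. We therefore make the same computation for a cover $\cG$ of $G$, obtained by replacing the uniformizer of $D$ by a variable. The graded Lie algebra of the cover is torsion-free, and now the resulting bound is \emph{sharp}: it is attained by an extension built from an explicit Steinberg symbol. Hence the identities satisfied by that symbol hold in $A$. They make $A$ a quotient of the principal units of $F$ in which all elements $(1-\zeta\tau^n)^n$ vanish, where $\tau$ is a uniformizer and $\zeta$ is a root of unity of order prime to $p$. Such a quotient is easily bounded.

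This replaces the correspondences of Lazard and Weigel, the classification of Lie algebra cocycles and the change of base field used in \cite{Er}. The upper bounds do not rely on the cyclicity or depth theorems of \cite{PR} either. Besides basic facts about local fields and their division algebras, we quote only the presentation of $K_2$ of a local ring (Theorem~\ref{K2}).

Several ingredients have earlier sources. The use of the graded Lie algebra and of the action of the group $\Delta$ below comes from \cite{PR}. The filtration of $A$ is that of \cite[\S5]{Er}, and formulas \eqref{omega} and \eqref{kill} have close counterparts in \cite[\S7]{Er}. The symbol of \S5 is the expression in the Br\"uckner--Vostokov reciprocity formula \cite[Chapter VII]{FV}, which Kato \cite{Ka} interpreted as a map from $K_2$ to $1$-forms modulo exact forms. The last step follows the proof of Moore's theorem on symbols of local fields in \cite[Appendix]{Mi}. What we add is the passage to $\cG$ and the comparison of extensions in Proposition~\ref{units}.

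\medskip\noindent
\textbf{Organization.} General facts on central extensions are collected in \S2, and the cover $\cG$ is defined in \S3. In \S4 we bound the central extensions of $G$ and $\cG$, and in \S5 we construct an extension of $\cG$ attaining the bound. Theorem~\ref{main} is proved in \S6.

\medskip\noindent
\textbf{Restrictions on $p$.} We assume $p\geq5$ throughout. Only Lemma~\ref{coinv} needs more than $p\neq2$.

\medskip\noindent
\textbf{Basic notations.} We put $[g,h]=ghg^{-1}h^{-1}$ and write $\gamma_nP$ for the closed lower central series of a profinite group $P$. Extensions of profinite groups are topological, and their kernels are written additively. Given a central extension of a group and commuting elements $g,h$ of that group, $c(g,h)$ is the commutator of any lifts of $g$ and $h$. It lies in the kernel.

\section{Central extensions and second cohomology}

Let $\Delta$ be a finite group of order prime to $p$. On abelian pro-$p$ groups with an action of $\Delta$, the functors of invariants and coinvariants are exact and naturally isomorphic. We use this without further comment.

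\begin{Lemma}\label{stem}
Let $G=S\rtimes\Delta$ with $S$ a pro-$p$ group, and let $C$ be a finite subgroup of $H^2(G,\Q_p/\Z_p)$. There is a central extension $\Gh$ of $G$ by a group $A\cong C$ such that $A\subseteq\gamma_2\Sh$, where $\Sh$ is the preimage of $S$.
\end{Lemma}

\begin{proof}
Choose a basis of $C$. A basis element of order $p^k$ comes from $H^2(G,\Z/p^k)$. Together these classes define an extension $\Gh$ with kernel $A=\bigoplus\Z/p^k\cong C$, and pushing out along the characters of $A$ identifies the dual of $A$ with $C$. In particular, no nonzero character of $A$ extends to $\Gh$. Now $\Gh=\Sh\rtimes\Delta$, so $(\Sh/\gamma_2\Sh)_\Delta$ is an abelian pro-$p$ quotient of $\Gh$, and $A$ must map to zero in it. The image of $A$ in $\Sh/\gamma_2\Sh$ is fixed by $\Delta$, so it is zero too.
\end{proof}

\begin{Theorem}[van der Kallen]\label{K2}
Let $K$ be a commutative local ring whose residue field has more than five elements, and let $V$ be an abelian group. Let $s\colon K^*\times K^*\to V$ be bimultiplicative, with $s(u,-u)=0$ for $u\in K^*$ and $s(u,1-u)=0$ for $u,1-u\in K^*$. Then each $SL_n(K)$ has a central extension by $V$ in which
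\[
c\big(\diag(u_1,\dots,u_n),\diag(v_1,\dots,v_n)\big)=\sum_i s(u_i,v_i).
\]
\end{Theorem}

Indeed, $s$ defines a homomorphism $K_2(K)\to V$ by \cite[Theorem 8.4]{vdK}. One pushes out the stable Steinberg group along it and restricts to $SL_n(K)$. The commutator formula is \cite[Lemma 8.3]{Mi}.

\section{The norm one group and its cover}

\subsection{Division algebras over local fields}
We recall some standard facts; see \cite{Ri}. Let $d=\deg D\geq2$. There are a maximal subfield $W\subset D$ unramified over $F$, a generator $\sigma$ of $\mathrm{Gal}(W/F)$ and a uniformizer $\pi$ of $D$ such that $\pi a=\sigma(a)\pi$ for $a\in W$. The element $\tau=\pi^d$ is a uniformizer of $F$. Every unit of $F$ is a norm from $W$, so after multiplying $\pi$ by a unit of $W$ we may take $\tau$ to be any prescribed uniformizer.

Let $G=SL_1(D)$, $S_n=G\cap(1+\pi^nO_D)$ and $S=S_1$. Then $G=S\rtimes\Delta$, where $\Delta$ consists of the roots of unity in $W$ of norm $1$ and order prime to $p$. Taking the coefficient of $\pi^n$ identifies $S_n/S_{n+1}$ with the residue field $\overline W$ if $d\nmid n$, and with the kernel of the trace $\overline W\to\overline F$ if $d\mid n$ \cite[Lemma 6]{Ri}.

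Let $O$ be the ring of integers of the largest subfield of $W$ unramified over $\Q_p$, and let $O_0=O^\sigma$. Put $R=O[[t]]$ and $R_0=O_0[[t]]$, and let $\sigma$ act on $R$ through the coefficients. We write $\Tr$ and $\Nm$ for the trace and norm from $R$ to $R_0$. Let $f\in O_0[t]$ be the Eisenstein polynomial of $\tau$, so that $R_0/fR_0=O_F$.

Since $p\neq2$, some element of $\overline W$ of trace zero lies outside $\overline F$. Lift it to $\beta\in O$ with $\Tr\beta=0$. Then $\beta-\sigma^{\pm1}\beta$ is a unit, so there is $\xi\in O$ with $\Tr(\xi(\beta-\sigma^{-1}\beta))=1$. We fix these elements and put $\alpha=\xi-\sigma\xi$. Thus
\begin{equation}\label{ab}
\Tr\alpha=\Tr\beta=0,\qquad \Tr(\alpha\beta)=1.
\end{equation}

\subsection{The cover}
Let $\Lambda$ be the compact ring of series $\sum_{n\geq0}a_n\Pi^n$ with $a_n\in O$, where $\Pi a=\sigma(a)\Pi$. We embed $R$ in it by $t=\Pi^d$. Right multiplication on the left $R$-basis $1,\Pi,\dots,\Pi^{d-1}$ gives an embedding $\Lambda\subset M_d(R)$, under which $u\in R$ becomes $\diag(u,\sigma u,\dots,\sigma^{d-1}u)$. The matrix trace $\tr(a\Pi^n)$ equals $\Tr(a)t^{n/d}$ if $d\mid n$, and is $0$ otherwise. Define
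\[
\cS_n=\{g\in1+\Pi^n\Lambda:\det g=1\},\qquad \cS=\cS_1,\qquad \cG=\cS\rtimes\Delta\subset\Lambda^*.
\]
The substitution $\Pi\mapsto\pi$ maps $\Lambda$ onto $O_D$ and turns $\det$ into the reduced norm. It therefore induces a homomorphism $\cG\to G$. Finally, put
\[
L_n=\{x\in O\Pi^n:\tr x=0\}\quad(n\geq1),
\]
and give $L=\bigoplus L_n$ the Lie bracket $[x,v]=xv-vx$.

\begin{Lemma}\label{graded}
The graded Lie rings $\bigoplus\cS_n/\cS_{n+1}$ and $\bigoplus S_n/S_{n+1}$ are $L$ and $L/pL$. Moreover, $[L_1,L_n]=L_{n+1}$ for all $n$. Hence $\gamma_n\cS=\cS_n$ and $\gamma_nS=S_n$.
\end{Lemma}

\begin{proof}
Let $g\in1+a\Pi^n+\Pi^{n+1}\Lambda$ and $k=\lfloor n/d\rfloor+1$. The formal identity $\det g=\exp\tr\log g$ shows that $\det g\in1+\tr(a\Pi^n)+t^kR_0$. Since $\Nm(1+t^kR)=1+t^kR_0$ and $dk>n$, the leading terms of elements of $\cS_n$ are exactly the elements of $L_n$. Group commutators induce the ring commutator on leading terms. The assertion about $S$ now follows from the description of $S_n/S_{n+1}$ above.

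We have $[a\Pi,b\Pi^n]=(a\sigma(b)-b\sigma^n(a))\Pi^{n+1}$. These elements fill $L_{n+1}$ if $d\mid n$ (take $b=\beta$) or if $d\mid n+1$ (take $b=1$). In the remaining case choose $a$ with $a-\sigma^{n+1}a$ a unit, and use
\[
[\sigma(a)\Pi,b\Pi^n]-[\Pi,ab\Pi^n]=b(a-\sigma^{n+1}a)\Pi^{n+1}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{coinv}
Let $n\geq2$, and let $\Delta$ act on $L$ by conjugation. If $d\nmid n$, then $(L_1\otimes_{\Z_p}L_{n-1})_\Delta=0$. If $d\mid n$, then multiplication in $\Lambda$ identifies these coinvariants with $O\Pi^n$.
\end{Lemma}

\begin{proof}
It suffices to treat $O\Pi\otimes O\Pi^{n-1}$, which contains $L_1\otimes L_{n-1}$ and equals it when $d\mid n$. The maps $a\Pi\otimes b\Pi^{n-1}\mapsto a\rho(b)$, for $\rho\in\Aut(O)$, identify this module with $\prod_\rho O$. An element $\delta\in\Delta$ acts on the $\rho$-factor as the root of unity $\delta^{1-\sigma+\rho-\rho\sigma^{n-1}}$, so the factor has no coinvariants unless this is always $1$.

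Suppose that it is always $1$. Take $\delta=h^{1-\sigma}$, where $h\in O$ is a root of unity of order $|\overline W|-1=p^\nu-1$. Then
\[
h^{1+\sigma^2+\rho+\rho\sigma^n}=h^{\sigma+\sigma+\rho\sigma+\rho\sigma^{n-1}}.
\]
Each automorphism of $O$ sends $h$ to $h^{p^i}$ for a unique $0\leq i<\nu$. So the two exponents are sums of four such powers $p^i$. They are less than $p^\nu-1$, because $p\geq5$ and $\nu\geq2$, and hence they are equal. Comparing base $p$ digits, we see that the same four automorphisms occur on both sides. Thus $\sigma$ occurs twice on the left, and since it differs from $1$ and $\sigma^2$, we get $\rho=\sigma$ and $d\mid n$. Conversely, in this case $\Delta$ acts trivially on the $\sigma$-factor, and the projection onto that factor is multiplication in $\Lambda$.
\end{proof}

\section{Group-theoretic structure of central extensions of $G$ and $\cG$}

Let $T=\{u\in1+tR:\Nm u=1\}$, an abelian subgroup of $\cS_d$. Using elements of the form $u/\sigma(u)$, we fix elements of $T$
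\[
y=1+\beta t+\cdots,\qquad x_m(a)=1+a\alpha t^{m-1}+\cdots\quad(m\geq2,\ a\in O_0),
\]
with $x_m(0)=1$. Their images in $G$ are denoted by the same letters.

Consider a central extension of $\cG$ (resp.\ $G$) by a finite abelian $p$-group $B$. Let $P$ be the preimage of $\cS$ (resp.\ $S$), and put $B_n=B\cap\gamma_nP$. Since $P$ is pro-$p$, we have $B_n=0$ for large $n$. By Lemma~\ref{graded}, $c(x_m(a),y)\in B_{dm}$.

\begin{Proposition}\label{normal}
Every element of $B_2$ is a finite sum $\sum_{m\geq2}c(x_m(a_m),y)$ in which each $a_m\in O_0$ is either zero or outside $mO_0$.
\end{Proposition}

\begin{proof}
We treat $\cG$. The proof for $G$ is the same, with $L$, $O$ and $O_0$ read modulo $p$. Put $\Lh_n=\gamma_nP/\gamma_{n+1}P$. Lemma~\ref{graded} gives exact sequences of $\Delta$-modules
\[
0\to B_n/B_{n+1}\to\Lh_n\to L_n\to0.
\]
As $B$ is central, the bracket of the Lie ring $\bigoplus\Lh_n$ factors through $\Delta$-equivariant $\Z_p$-bilinear maps $\{\,,\}\colon L_i\times L_j\to\Lh_{i+j}$. For $n\geq2$ the induced map $L_1\otimes L_{n-1}\to\Lh_n$ is onto. Since $\Delta$ fixes $B$, Lemma~\ref{coinv} shows that $B_n=B_{n+1}$ if $d\nmid n$.

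Now let $n=dm$. Then $\Delta$ acts trivially on $L_n$ and on $B$, hence on $\Lh_n$. By Lemma~\ref{coinv} there is a surjection $\psi\colon Ot^m\to\Lh_n$ with $\{x,v\}=\psi(xv)$ for $x\in L_1$ and $v\in L_{n-1}$. Observe that
\begin{equation}\label{cyc}
vx=\sigma^{-i}(xv)\qquad\text{for }x\in O\Pi^i,\ v\in O\Pi^{n-i}.
\end{equation}
So $\psi$ followed by the projection to $L_n$ is $1-\sigma^{-1}$, and therefore
\begin{equation}\label{piece}
B_n/B_{n+1}=\psi(O_0t^m).
\end{equation}

For $0<i<n$, $x\in O\Pi^i$ and $v\in O\Pi^{n-i}$, put $\omega(x,v)=\sum_{s=0}^{i-1}\psi(\sigma^{-s}(xv))$. We claim that
\begin{equation}\label{omega}
\{x,v\}=\omega(x,v)\qquad\text{for }x\in L_i,\ v\in L_{n-i}.
\end{equation}
By \eqref{cyc}, $\omega(xx',v)=\omega(x,x'v)+\omega(x',vx)$. Subtracting the same identity with $x$ and $x'$ interchanged, we get
\[
\omega([x,x'],v)=\omega(x,[x',v])+\omega(x',[v,x]).
\]
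The pairing $\{\,,\}$ obeys this rule too, by the Jacobi identity. The two pairings agree for $i=1$, and $L_{i+1}=[L_1,L_i]$, so \eqref{omega} follows by induction on $i$.

For $x\in L_1$ and $v\in L_{n-1}$, formulas \eqref{cyc} and \eqref{omega} give
\begin{equation}\label{kill}
0=\{x,v\}+\{v,x\}=\sum_{s=0}^{n-1}\psi(\sigma^{-s}(xv))=m\,\psi(\Tr(xv)).
\end{equation}
Hence $\psi(mO_0t^m)=0$. In particular, $B_d=B_{d+1}$. If $m\geq2$, then by \eqref{omega} and \eqref{ab} the class of $c(x_m(a),y)$ in $B_n/B_{n+1}$ is
\[
-\{\beta t,a\alpha t^{m-1}\}=-\psi(\Tr(a\alpha\beta)t^m)=-\psi(at^m).
\]
By \eqref{piece}, every element of $B_n/B_{n+1}$ is of this form, with $a$ zero or outside $mO_0$. The proposition follows by descending the filtration $(B_n)$.
\end{proof}

\section{An explicit central extension of the cover}

Let $\varphi$ be the continuous endomorphism of $R$ which acts on $O$ as the Frobenius and sends $t$ to $t^p$. Let $\theta=t\,\frac{d}{dt}$. Both commute with $\sigma$, and $\theta\varphi=p\varphi\theta$. For $u\in t^{\Z}R^*$ we have $u^p/\varphi(u)\in1+pR$, so we can define homomorphisms $\ell,\partial\colon t^\Z R^*\to R$ and a bimultiplicative symbol by
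\[
\ell(u)=\frac1p\log\frac{u^p}{\varphi(u)},\qquad \partial u=\frac{\theta u}{u},\qquad
\la u,v\ra=\ell(u)\,\partial v-\ell(v)\,\varphi(\partial u).
\]
Note that $\theta\ell(u)=\partial u-\varphi(\partial u)$, and that $\ell(1+at^n+\cdots)=at^n+\cdots$ for $n\geq1$. From the second formula and \eqref{ab} we get
\begin{equation}\label{lead}
\Tr\la x_m(a),y\ra\in at^m+t^{m+1}R_0.
\end{equation}
If $\zeta\in O$ is a root of unity, then $\ell(\zeta t^n)=0$ and $\partial(\zeta t^n)=n$, so
\begin{equation}\label{zeta}
\la\zeta t^n,v\ra=-n\,\ell(v).
\end{equation}

The next lemma is known \cite{FV,Ka}. We include a proof, in which the series $g$ is a regularized dilogarithm.

\begin{Lemma}\label{steinberg}
Let $u\in t^jR^*$ with $j\geq0$. Then $\la u,-u\ra\in\theta R$. If $1-u\in R^*$, then also $\la u,1-u\ra\in\theta R$.
\end{Lemma}

\begin{proof}
First, $\la u,-u\ra=\ell(u)\,\theta\ell(u)=\theta(\ell(u)^2/2)$.

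Let $\cA\subset\Z_p[[X,Y]]$ be the $p$-adic completion of $\Z_p[X,Y,(1-X)^{-1}]$. Define $g=\sum_{n\geq1}g_n(Y)X^n$, where
\[
g_n=\frac{1-nY}{n^2}\quad\text{if }p\nmid n,\qquad
g_n=\frac{1-nY-\exp(-nY)}{n^2}\quad\text{if }p\mid n.
\]
In the second case $g_n=-\sum_{k\geq2}n^{k-2}(-Y)^k/k!$. These coefficients lie in $\Z_p$ and tend to $0$ uniformly in $n$, as $p$ is odd. So modulo any $p^s$ the $g_n$ are polynomials that are periodic in $n$, with period some power $Q$ of $p$. Thus $g\equiv(1-X^Q)^{-1}\sum_{n=1}^Qg_nX^n \pmod{p^s}$. The element $1-X^Q$ is congruent to $(1-X)^Q$ modulo $p$, so it is a unit of $\cA$. Hence $g\in\cA$. Termwise differentiation gives
\[
g_Y=\frac1p\log\frac{(1-X)^p}{1-X^p\exp(-pY)},\qquad Xg_X=-g_Y-\frac{XY}{1-X},
\]
where the argument of the logarithm lies in $1+pX\cA$.

Now map $\cA$ to $R$ by $X\mapsto u$ and $Y\mapsto\ell(u)$. Since $\varphi(u)=u^p\exp(-p\ell(u))$, the image of $g_Y$ is $\ell(1-u)$. By the chain rule, $\theta$ sends the image of $g$ to
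\[
\Big(-\ell(1-u)-\frac{u\,\ell(u)}{1-u}\Big)\partial u+\ell(1-u)\big(\partial u-\varphi(\partial u)\big)=\la u,1-u\ra.\qedhere
\]
\end{proof}

For an integer $M\geq2$, consider the finite group
\[
V=tR/(\theta R+t^MR)=\bigoplus_{1\leq m<M}(O/mO)\,t^m.
\]

\begin{Proposition}\label{explicit}
There is a central extension $E$ of $\Lambda^*$ by $V$ in which $c(u,v)$ is the class of $\Tr\la u,v\ra$ for all $u\in R^*$ and $v\in T$.
\end{Proposition}

\begin{proof}
For $u,v\in R^*$ we have $\la u,v\ra\in tR$. Its class in $V$ is continuous and bimultiplicative, so it depends only on the images of $u$ and $v$ in some finite quotient $K=R/(p,t)^j$. The residue field of $K$ has at least $p^2$ elements. By Lemma~\ref{steinberg} and Theorem~\ref{K2} we obtain a central extension of the finite group $SL_{d+1}(K)$ by $V$. Pull it back along $g\mapsto\diag(g,\det g^{-1})$. As $\det v=1$ for $v\in T$, we get $c(u,v)=\sum_{i=0}^{d-1}\la\sigma^iu,\sigma^iv\ra=\Tr\la u,v\ra$.
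\end{proof}

\section{Reduction to principal units}

Put $U_n=1+\tau^nO_F$ and $U=U_1$. Below, $\zeta$ always denotes a root of unity of order prime to $p$.

\begin{Proposition}\label{units}
Let $\Gh$ be a central extension of $G$ by a finite abelian $p$-group $A$ with $A\subseteq\gamma_2\Sh$. Then there is a continuous surjective homomorphism $\chi\colon U\to A$ such that
\begin{equation}\label{rel}
n\,\chi(1-\zeta\tau^n)=0\qquad\text{for all }n\geq1\text{ and }\zeta\in F.
\end{equation}
\end{Proposition}

\begin{proof}
Choose $M\geq2$ so large that $c(x_m(a),y)=0$ in $A$ for all $m\geq M$ and all $a$. Let $V$ and $E$ be as in Proposition~\ref{explicit}, and let $V_0$ be the image of $tR_0$ in $V$. Consider the pairs in $E\times\Gh$ whose first entry lies over an element $g\in\cG$ and whose second entry lies over the image of $g$ in $G$. They form a central extension of $\cG$ by $B=V\times A$. We use the notations $P$ and $B_2$ of \S4 for this extension.

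\medskip
\emph{Step 1: $B_2$ is the graph of a surjective homomorphism $V_0\to A$.}
By Proposition~\ref{normal} and \eqref{lead}, the projection of $B_2$ to $V$ has image $V_0$; note that the summand of $V$ with $m=1$ is zero. Suppose that $b\in B_2$ has zero $V$-component, and write $b=\sum c(x_m(a_m),y)$ as in Proposition~\ref{normal}. If some $a_m$ with $m<M$ were nonzero, then for the least such $m$ the $V$-component of $b$ would have the coefficient $a_m\neq0$ in $O/mO$, by \eqref{lead}. So $a_m=0$ for all $m<M$, and $b=0$ by the choice of $M$. Finally, $B_2$ projects onto $A$, because Proposition~\ref{normal} applied to $\Gh$ shows that the elements $c(x_m(a),y)$ generate $A$.

We thus have a continuous surjection $\lambda\colon tR_0\to V_0\to A$ which vanishes on $\theta R_0$.

\medskip
\emph{Step 2: $\lambda(\Tr\la u,v\ra)=0$ for $u\in1+fR$ and $v\in T$.}
Let $\tilde u\in E$ be a lift of $u$. Since $u$ maps to $1$ in $O_D$, the element $(\tilde u,1)\in E\times\Gh$ normalizes $P$, and hence $\gamma_2P$. Since $v\in\cS_2=\gamma_2\cS$, it has a lift in $\gamma_2P$. The commutator of $(\tilde u,1)$ with this lift lies in $\gamma_2P$ and equals $(\Tr\la u,v\ra,0)$. So this pair belongs to the graph $B_2$.

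\medskip
\emph{Step 3: definition of $\chi$.}
Define $\chi=\lambda\circ\ell\colon1+tR_0\to A$. It is onto, since $\ell(1+at^n)=at^n+\cdots$. For $\zeta\in O_0$, Lemma~\ref{steinberg} and \eqref{zeta} give $n\,\ell(1-\zeta t^n)\in\theta R\cap R_0=\theta R_0$. Hence $n\,\chi(1-\zeta t^n)=0$. The substitution $t\mapsto\tau$ identifies $(1+tR_0)/(1+ftR_0)$ with $U$, so it remains to show that $\chi$ kills $1+ftR_0$.

\medskip
\emph{Step 4: $\chi(1+ftR_0)=0$.}
Choose $\zeta\in O$ with $\zeta\equiv\beta\pmod p$. For $u\in1+fR$ put $v_u=1-\zeta t\,u/\sigma(u)$. By Lemma~\ref{steinberg} and \eqref{zeta},
\[
\la\zeta t\,u/\sigma(u),v_u\ra=-\ell(v_u)+\la u,v_u\ra-\la\sigma u,v_u\ra\in\theta R.
\]
Taking traces, we get
\[
\ell(\Nm v_u)\equiv\Tr\la u,v_u/\sigma^{-1}(v_u)\ra\pmod{\theta R_0}.
\]
Since $v_u/\sigma^{-1}(v_u)\in T$, Step 2 shows that $\chi(\Nm v_u)=0$. This holds in particular for $v_1=1-\zeta t$.

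Now let $h\in R_0$ and take $u=1+fh\xi$. Then $u-\sigma u=fh\alpha$, so
\[
\frac{v_u}{v_1}=1-fthz,\qquad\text{where }\ z=\frac{\zeta\alpha}{\sigma(u)(1-\zeta t)}\equiv\alpha\beta\pmod{(p,t)}.
\]
By \eqref{ab}, $\Nm(v_u/v_1)=1-fth\varepsilon$ with $\varepsilon\in1+(p,t)R_0$. This element lies in the kernel of $\chi$. Dividing $1-fth$ by it, we find that $\chi(1-fth)=\chi(1-fth')$ for some $h'\in(p,t)hR_0$. Iteration and the continuity of $\chi$ give $\chi(1-fth)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The group $H^2(G,\Q_p/\Z_p)$ is the union of its finite subgroups. By Lemma~\ref{stem} it suffices to prove that any $A$ as in Proposition~\ref{units} is cyclic and satisfies the stated bounds. Let $H\subseteq U$ be the closed subgroup generated by $U^p$ and the elements $1-\zeta\tau^n$ with $p\nmid n$. By \eqref{rel}, $\chi(H)\subseteq pA$.

(a) Raising to the $p$th power induces a map $U_i/U_{i+1}\to U_j/U_{j+1}$, where $j=\min(pi,i+e)$. This map is bijective unless $r\geq1$ and $i=e/(p-1)$, in which case its cokernel has order $p$. Also, $r\geq1$ implies that $p-1$ divides $e$. (See \cite[Chapter I, \S5]{FV}.) Every positive multiple of $p$ occurs as such a $j$, and the other levels are covered by the elements $1-\zeta\tau^n\in H$.

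Hence $U=H$ if $r=0$, and then $A=0$. If $r\geq1$, then $U/H$ has order at most $p$ and is generated by an element $1-\zeta\tau^m$ with $m=pe/(p-1)$. So $\chi(1-\zeta\tau^m)$ generates $A/pA$, and therefore $A$. By \eqref{rel} it is killed by $m$, whose $p$-part is $p^{w+1}$. Thus $A$ is cyclic and $|A|\leq p^{w+1}$.

(b) We may assume that $r\geq1$. Let $\eta\in U$ be a root of unity of order $p^r$, and let $(\,,)$ be the Hilbert symbol of order $p$ on $F$. This symbol is nondegenerate on $F^*/F^{*p}$ and satisfies $(1-a,a)=1$ \cite[Chapter IV, \S5]{FV}. Since $\eta\notin F^{*p}$ and the uniformizers generate $F^*$, we can choose $\tau$ in \S3 so that $(\eta,\tau)\neq1$. On the other hand, $(1-\zeta\tau^n,\tau)^n=(1-\zeta\tau^n,\zeta\tau^n)=1$, so $(H,\tau)=1$. Thus $\eta\notin H$, and $\eta$ generates $U/H$. It follows that $\chi(\eta)$ generates $A$, whence $|A|\leq p^r$.
\end{proof}

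\end{document}
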